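\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\V}{\mathcal V}\newcommand{\E}{\mathcal E}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}
\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sH}{\mathsf H}\newcommand{\sD}{\mathsf D}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\sch}{sch}\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\id}{Id}\DeclareMathOperator{\gr}{gr}
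\newtheorem{Main}{Theorem}\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Theorem*}{Theorem}\newtheorem*{Corollary*}{Corollary}
\newtheorem{Proposition}{Proposition}\newtheorem{Lemma}{Lemma}\newtheorem{Remark}{Remark}

\title{Higher Toledo invariants of quantum representations\\ and the quantum dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute at all orders the $R$-matrix of the Cohomological Field Theory of Toledo invariants, for the $\SO_3$-quantum representations at every level and every root of unity. Deroin and Marché had obtained its first coefficient. The answer is the stationary phase expansion of an explicit integral of quantum dilogarithms, and it gives the Chern character of each Hodge bundle in every genus.

The formula also covers the $\SU_2$-theories at $4r$-th roots of unity with $r$ odd. For even $r$ we determine the $R$-matrix of the Hodge bundles up to a diagonal factor, hence all the invariants in genus $0$.
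\end{abstract}

\section{Introduction}

\subsection{Motivation}
A quantum representation of a mapping class group defines a flat Hermitian bundle on a twisted version of $\Mb_{g,n}$. If we split it into a positive and a negative part, the class $\sch=\ch(\E^+)-\ch(\E^-)$ begins with the signature and the Toledo invariant. Deroin and Marché \cite{DM} proved that these classes form a Cohomological Field Theory (CohFT). They gave an algorithm for the first coefficient $R_1$ of its $R$-matrix in the $\SO_3$ case, used it to uniformize five moduli spaces, and left the higher coefficients as a problem.

Since then, Godfard \cite{G} has shown that every modular functor carries a Hodge decomposition $\bigoplus E^p$, and that the classes
\[\Omega_{g,n}=\sum_p u^p\ch(E^p)\]
form a CohFT. Its value at $u=-1$ gives back $\sch$ (Proposition \ref{p:herm}). The degree $0$ part is well understood: see \cite{G,BFM} for Hodge numbers and \cite{Ma,Mu} for signatures. To our knowledge no coefficient beyond $R_1$ has been computed in a non-unitary case. The purpose of this article is to compute all of them, with the parameter $u$. This CohFT should not be confused with those of \cite{MOPPZ,ABO}, which do not see the Hodge decomposition.

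\subsection{Hodge bundles and lattice paths}
Consider the $\SU_2$-theory of \cite{BHMV} at a primitive $4r$-th root of unity $A$, and write $A^4=e^{2i\pi c}$ with $c=s/r\in(0,1)$. For $s=1$ or $r-1$ the Hermitian forms are definite and $R=\id$, so we suppose $1<s<r-1$. We label the color $a-1$ by its \emph{height} $a\in\{1,\dots,r-1\}$, and give the edge $\{a,a+1\}$ the \emph{letter}
\[o_a=\lfloor c(a+1)\rfloor-\lfloor ca\rfloor\in\{0,1\}.\]
The Frobenius algebra $V$ of $\Omega$ is free over $\cO=\C[u^{\pm1}]$ with basis $[1],\dots,[r-1]$. Its unit is $[1]$ and it is generated by $X=[2]$, with
\begin{equation}\label{e:fusion}
X\cdot[a]=[a+1]+u^{o_{a-1}}[a-1],\qquad [0]=[r]=0 .
\end{equation}
Thus $V=\cO[X]/(\chi)$, where $\chi$ is the characteristic polynomial of $X$. As $\chi$ is separable at $u=1$, the algebra $V_K$ is semi-simple over $K=\overline{\C(u)}$, and $\Omega$ has an $R$-matrix $R(z)$.

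A \emph{path} is a sequence of heights $l=(l_0,\dots,l_N)$ with $l_{j+1}=l_j\pm1$. Let $p(l)$ be the sum of the letters of its downward steps. Its \emph{energy} is $\cH(l)=\sum_{j=1}^{N-1}(N-j)H(l_{j-1},l_j,l_{j+1})$, where
\[H(a,a\pm1,a\pm2)=0,\quad H(a,a+1,a)=1-c-\{ca\},\quad H(a,a-1,a)=\{ca\}-c\]
and braces denote the fractional part. With $q=e^z$, we set
\[X^{[N]}=q^{N(cN+2c-1)/4}\sum_{l=(1,l_1,\dots,l_N)}u^{p(l)}q^{\cH(l)}\,[l_N]\ \in V[[z]].\]
This is a deformation of $X^N$, so $X^{[0]},\dots,X^{[r-2]}$ is a basis of $V[[z]]$.

\begin{Main}\label{t:A}
For every $r$, the $R$-matrix satisfies
\[e^{-tX}\cdot R(z)\sum_{N\ge0}X^{[N]}\frac{t^N}{N!}\ \in\ V_K[t][[z]].\]
Among series $\id+O(z)$, this property determines $R$ up to left multiplication by an element of $1+zV_K[[z]]$. In particular it determines $\Omega_{0,n}$ for all $n$.
\end{Main}

Up to normalization, $\cH$ is the energy of the Forrester--Baxter models \cite{FB}. It appears because the Hodge bundles extend to vector bundles on symmetric powers of curves, with local generators of degrees $\cH(l)$. We prove this by restriction to a hyperplane, a method due to Horrocks and used for arrangements by Yoshinaga \cite{Y}. The series in Theorem \ref{t:A} plays the role of the $I$-functions of \cite{CK}.

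\subsection{The $R$-matrix as a Gaussian integral}
The remaining diagonal factor is invisible in genus $0$. At first order it was computed in \cite{DM} from Meyer's signature formula. To describe it at all orders, we run the Euclidean algorithm. If $c<\frac12$, record $0$ and replace $c$ by $\frac c{1-c}$. If $c>\frac12$, record $1$ and replace $c$ by $\frac{2c-1}c$. Stop at $\frac12$, and let $\nu_1,\dots,\nu_m$ be the recorded sequence. Put
\[G_0(x,x')=e^{(x-x')(x-x'-z)/4z},\qquad G_1(x,x')=e^{(x-x')(2x'+2\log u+z)/4z},\]
\[\cL_0(x;z)=\exp\sum_{k\ge0}\frac{B_k(1)}{k!}z^{k-1}\Li_{2-k}(e^x),\qquad \cL_1(x;z)=\cL_0(-x;-z),\]
where the $B_k$ are the Bernoulli polynomials. The series $\cL_0$ is the expansion of the quantum dilogarithm $(qe^x;q)_\infty$. With $x_0=x$ and $x_m=0$, consider
\begin{equation}\label{e:Psi}
\Psi(x)=\int\prod_{j=1}^mG_{\nu_j}(x_{j-1},x_j)\prod_{j=1}^{m-1}\cL_{\nu_j}(x_j)\,dx_j=\exp\Big(\frac{W(x)}z+\sum_{k\ge0}z^k\varphi_k(x)\Big).
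\end{equation}
For $u>0$ and $x\in\R$ there is a unique real critical point with $(-1)^{\nu_j}x_j<0$ for $0<j<m$. The integral means the formal stationary phase expansion there, without its constant prefactor. Let $C_k$ be the value of $\varphi_k$ at $x=0$, $u=1$.

We will see that $W''$, $\varphi_0'$ and the $\varphi_k$ for $k\ge1$ are rational functions of $e^{W'}$, $e^x$ and $u$, and that $e^{W'(0)}$ is a root of $\chi$. Replacing this root by $X$, their Taylor coefficients at $x=0$ become elements of $V\otimes\C(u)$.

\begin{Main}\label{t:B}
If $r$ is odd, then for all $N\ge0$,
\[R(z)X^{[N]}=X^N\exp\Big(\sum_{j\ge2}\frac{N^jz^{j-1}}{j!}W^{(j)}(0)+\sum_{j+k\ge1}\frac{N^jz^{j+k}}{j!}\varphi_k^{(j)}(0)-\sum_{k\ge1}C_kz^k\Big).\]
\end{Main}

\begin{Corollary*}
For odd $r$, this matrix is regular at $u=-1$. Its restriction there to the odd heights is, up to the signs of the basis vectors, the $R$-matrix of the Toledo invariants of the $\SO_3$-theory of level $r$ whose root has fourth power $e^{2i\pi c}$.
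\end{Corollary*}

Givental's graph sum \cite{P} then gives every class $\sch$, in every genus and degree, as an explicit tautological class. For even $r$ we do not determine the diagonal factor.

Expansions such as \eqref{e:Psi} are familiar from the study of Nahm sums \cite{GZ}. Each integration is a version of the Burge transform \cite{Bu}, or of a flip in the quantum Teichmüller theory of the punctured torus \cite{FG}. We fix the diagonal factor by examining the values of $u$ where $V$ is not semi-simple. The idea that such degenerations constrain an $R$-matrix comes from Janda \cite{J}.

\subsection{Interlude: the Fibonacci case}
For $c=\frac25$ the sequence is $0,1$ and \eqref{e:Psi} is a single integral. At $x=0$, $x_1=nz$, its integrand is the general term of the Nahm sum $\sum_n q^{n^2/4+n/2}u^{n/2}/(q;q)_n$, up to a constant. With $\sigma=(1-e^{x_1})/(1+e^{x_1})$ one finds $\sigma'=-\frac12\sigma(1-\sigma^2)$ and
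\[W''=\frac{1-\sigma}2,\qquad\varphi_0'=\frac{\sigma^2+\sigma-1}4,\qquad\varphi_1=-\frac1{24}+\frac\sigma{48}-\frac{\sigma^2}8-\frac{5\sigma^3}{48}.\]
At $x=0$ we have $\sigma=[3]/([3]+2)$ and $\sigma^2=u/(u+4)$, so $C_1=-\frac1{15}$. At $u=-1$, in the basis $[1],[3]$, Theorem \ref{t:B} and the symplectic condition give
\[R(z)=\id+\frac z{270}\begin{pmatrix}23&-10\\10&-23\end{pmatrix}+\frac{z^2}{48600}\begin{pmatrix}143&1920\\1920&143\end{pmatrix}+\cdots\]
The first coefficient is the one found in \cite{DM}. The second gives $\int_{\Mb_{0,5}}\sch_2=\frac15$. This agrees with the value $c_1^2/9$ forced by the complex hyperbolic structure on $\Mb_{0,5}^5$.

\section{Hodge structures on the $\SU_2/\SO_3$-modular functors}

\subsection{The Hodge decomposition}
As in \cite{G}, we view $\V_g(a_1,\dots,a_n)$ as a flat bundle on a smooth proper stack. It is obtained from $\Mb_{g,n}$ by extracting roots of the boundary divisors, of the cotangent lines and of the determinant line, and it has the same rational cohomology.

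Write $A=e^{2i\pi\alpha}$. A Dehn twist acts on the height $a$ by $e^{2i\pi\mu_a}$, where $\mu_a=\alpha(a^2-1)-\frac{a-1}2$. The half twist of two points of height $2$ acts by $A$ on the channel $3$ and by $-A^{-3}$ on the channel $1$. Sections are equivariant maps, so that near a node with parameter $t$, a holomorphic section in the channel $a$ has size $|t|^\beta$ with $\beta\equiv\mu_a \bmod 1$. The opposite convention replaces $z$ by $-z$.

\begin{Theorem*}[Godfard \cite{G}]
The bundles $\V_g(a_1,\dots,a_n)$ carry polarizable complex variations of Hodge structure $\bigoplus_{p\in\Q}E^p$, compatible with the gluing, vacuum and permutation isomorphisms. These are unique up to shifting $p$ by $\sum_j\delta(a_j)$, where $\delta(1)=0$. The classes $\Omega_{g,n}$ form a CohFT.
\end{Theorem*}

We write $F^p$ for the decreasing Hodge filtration. We choose the shift so that \eqref{e:fusion} holds with some exponents $p_a$ in place of $o_a$, and $p_1=o_1$. Then $p_a=o_a$ for all $a$: see \cite{G,BFM}, or Lemma \ref{l:two} below, which proves it for every $r$.

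\subsection{Relation to the Toledo invariants}
Write $A^2=\varepsilon e^{i\pi c}$ and choose $\zeta$ with $\zeta^2=-\varepsilon$.

\begin{Proposition}\label{p:herm}
We have $\sch\V_g(a_1,\dots,a_n)=\zeta^{\sum(a_j-1)}\,\Omega_{g,n}([a_1],\dots,[a_n])|_{u=-1}$.
\end{Proposition}
\begin{proof}
The orthogonals $(\bigoplus_{p'\ne p}E^{p'})^\perp$ for the Hermitian form define a second Hodge structure on $\V$, with the same Hodge numbers. By uniqueness it is the first one. So the $E^p$ are orthogonal, and the form has constant signature on each of them.

In the signature algebra of \cite{DM}, the colors satisfy $e_1e_i=e_{i+1}-\varepsilon(-1)^{o_i}e_{i-1}$. Hence $e_{a-1}\mapsto\zeta^{a-1}[a]$ identifies it, over $\C$, with $V|_{u=-1}$. This says that the form has sign $\zeta^{\sum(a_j-1)}(-1)^p$ on $E^p$ for spheres with two or three points. By gluing, the same holds at maximally degenerate curves, hence everywhere.
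\end{proof}

\subsection{Consequences of the Givental--Teleman theorem}
We use Teleman's theorem \cite{T} with the conventions of \cite{DM,P}. Let $\eta$ be the bilinear form of $V$, and $\Delta\in V$ the element such that $\Tr(v)=\eta(\Delta,v)$. On smooth curves the theorem reads
\begin{equation}\label{e:smooth}
\Omega_{g,n}(v_1,\dots,v_n)|_{\M_{g,n}}=\Tr\Big(\Delta^{g-1}e^{\sum b_k\kappa_k}\prod_jR(\psi_j)v_j\Big),\qquad e^{-\sum b_kz^k}=R(z)1 .
\end{equation}
Here $\kappa_k-\sum_j\psi_j^k$ is pulled back from $\M_g$. In any given range of degrees and for $g$ large, $H^*(\M_{g,n},\Q)$ is the polynomial ring in the $\kappa_k$ and $\psi_j$ \cite{L,MW}.

We denote by $\pi_i:V_K\to K$ the characters and by $\mathbf 1_i$ the idempotents. We will also use the shifted theories $\Omega^\tau_{g,n}=\sum_k\frac1{k!}p_{k*}\Omega_{g,n+k}(\,\cdot\,,\tau,\dots,\tau)$, for $\tau$ a formal point of $V$. They are defined over $\cO[[\tau]]$, with product $\star$, characters $\pi_i^\tau$ and data $\Delta^\tau,R^\tau$. The canonical coordinates are given by $dU_i=\pi_i^\tau$ and $U_i(0)=0$. The matrices $R^\tau$ obey Dubrovin's equation \cite[\S\S7--8]{T}, \cite{J}: the linear forms $L_i^\tau=e^{-U_i/z}\pi_i^\tau(\Delta^\tau)^{-1/2}\,\pi_i^\tau\circ R^\tau$ satisfy
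\begin{equation}\label{e:Dub}
z\,\partial_wL_i^\tau(v)=-L_i^\tau(w\star v).
\end{equation}

For $u>0$, let $\pi_+$ be the character attached to the largest root of $\chi$. By the Perron--Frobenius theorem, $\pi_+([a])>0$ for all $a$.

\begin{Lemma}\label{l:apriori}
Fix $k$. For large $g$, the matrix $\Delta^gR_k$ has entries in $\cO$, and $(\Delta^\tau)^g\star R^\tau_k$ has entries in $\cO[[\tau]]$. The function $\pi_+(R_k1)$ is bounded on $u>0$. At $u=1$ we have $R=\id$.
\end{Lemma}
\begin{proof}
The coefficient of $\psi_1^k$ in $\Omega_{g,2}(v,w)|_{\M_{g,2}}$ is $\eta(\Delta^gR_kv,w)$, and likewise for $\Omega^\tau$. This proves the first claim, and also the last since $\V$ is flat.

Now take $v=1$ and $w=\mathbf 1_+$. Then $\pi_+(R_k1)$ is the ratio of this coefficient to the degree $0$ term. The idempotent $\mathbf 1_+$ is a positive multiple of $\sum_a\pi_+([a])[a]/\eta([a],[a])$. So the ratio is a weighted average of the corresponding ratios for the finitely many bundles $E^p\subset\V_g(1,a)$, and these do not depend on $u$.
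\end{proof}

\section{Hodge bundles on symmetric powers}

In this section we let points of height $2$ collide, and show that the Hodge bundles remain locally free.

\subsection{The extension and its local models}
Take a family of stable curves with colored marked points, over a smooth base mapping to the stack above. Let $\cS$ be the relative $N$-th symmetric power of its smooth locus. The $N$ \emph{moving points} have height $2$. Then $\V$ is a variation of Hodge structure on the complement of the discriminant $\sD$ and of the divisors where a moving point meets a marked point. It depends on tangent vectors at the moving points. Locally on $\cS$ we take these from coordinates on the curve; globally our bundles live on a gerbe.

Let $E=F^p/F^{p'}$ be any subquotient of the Hodge filtration. Along one of these divisors $\{f=0\}$, away from further collisions, the variation extends to a cyclic cover. The sections of $E$ of norm $O(|f|^\gamma)$ therefore form a locally free sheaf. It has a basis of sections of sizes $|f|^\beta$, with \emph{exponents} $\beta\in[\gamma,\gamma+1)$. Along $\sD$ we choose the exponents $\alpha$ and $\alpha+\frac12-c$. At each marked point we choose any $\gamma$. Let $\E$ be the resulting reflexive algebraic sheaf on $\cS$.

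The basic example is $\mathbb P^1$ with height $a$ at $0$, height $b$ at $\infty$, and moving points $x_1,\dots,x_N\in\C$. The sections of $\E$ form a reflexive module $M_N(a,b;\gamma)$ over the ring $\C[e_1,\dots,e_N]$ of symmetric polynomials. Parallel transport along dilations preserves the Hodge structure, so this module is graded by rational degrees, with $\deg e_j=j$. By translation invariance, $M_N(1,b;0)=\overline M_N(b)\otimes\C[e_1]$, where $\overline M_N(b)$ lives on centered configurations.

\begin{Proposition}\label{p:free}
The module $M_N(a,b;\gamma)$ is free. It has a homogeneous basis indexed by the paths $l$ of length $N$ from $a$ to $b$ with $p\le p(l)<p'$. The degrees are
\[d(l)=N\beta+\alpha N(N-1)+\cH(l),\]
where $\beta\in[\gamma,\gamma+1)$ is the exponent of the channel $l_1$ along $\sH=\{e_N=0\}$.
\end{Proposition}

Comparing Hilbert series, this implies that $E\mapsto M_N$ is exact. In the proof we tensor with a rank one unitary local system, so that the exponents along $\sD$ become $0$ and $\frac12-c$ and the term $\alpha N(N-1)$ disappears. The exponents $\beta_\pm$ of the channels $a\pm1$ can be shifted simultaneously in the same way. With $\theta=\{ca\}$, their difference $\delta=\beta_--\beta_+$ is $-\theta$ or $1-\theta$, according to $\gamma$. We will use the vector field $L=\sum x_j^2\partial_j$, which has degree $1$ and is tangent to $\sD$ and $\sH$.

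For an exponent $\beta$ of the channel $a'$, let $\gr_\beta M$ be the quotient of $M_N(a,b;\beta)$ by the sections of higher order along $\sH$. Multiplying by $x_1^{-\beta}$ and letting $x_1\to0$ embeds it in the sections of the variation with $N-1$ points. We will show by induction that this gives an isomorphism
\begin{equation}\label{e:iota}
\iota:\gr_\beta M\longrightarrow M_{N-1}(a',b;\gamma'),
\end{equation}
where $\gamma'$ selects the exponents $\beta+H(a,a',a'\pm1)$, which differ by less than $1$. The map $\iota$ lowers degrees by $\beta$ and shifts the Hodge index as in \eqref{e:fusion}. Since $M/e_NM$ is an extension of the modules $\gr_{\beta_\pm}M$, the proposition will follow. The case $N=1$ is clear.

\subsection{Two moving points}
\begin{Lemma}\label{l:two}
The map \eqref{e:iota} is an isomorphism for $N=2$, and $p_a=o_a$ for all $a$.
\end{Lemma}
\begin{proof}
Graded reflexive modules in two variables are free, so each $\gr_\beta M$ is free over $\C[e_1]$, of rank at most one. We only have to find the degrees of the generators. If $\V$ has rank one, the degree is $2\beta$ for $b=a\pm2$ and $2\beta+1-2c$ for $a=b\in\{1,r-1\}$, as required.

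Otherwise $a=b$ and $1<a<r-1$. Then $\V$ has rank two. It is irreducible, because the Temperley--Lieb projector has no zero entry in the basis of channels $a\pm1$. Normalize $\beta_+=0$ and let $d_\pm$ be the degrees of the two generators. The number $d_+$ does not depend on the choice of $\delta$, and the monodromy of a full rotation gives $d_+\equiv1-c-\theta\bmod1$. The determinant gives
\[d_++d_-=1-2c+2\delta .\]
So it suffices to prove $d_+=1-c-\theta$.

Take first $E=\V$. If $|d_+-d_-|>1$, the generator of lower degree spans a line preserved by $\nabla_L$ and by dilations, hence flat. So $|d_+-d_-|\le1$. For $\delta=-\theta$ this gives $d_+\le1-c-\theta$, and for $\delta=1-\theta$ it gives the reverse inequality.

The invariant Hermitian form is definite exactly when $o_a=o_{a-1}$. In that case there is a single Hodge bundle and $p_a=p_{a-1}$. Otherwise there is a Hodge line $F$, with quotient $\V/F$ in the next degree. Suppose that $F$ tends to the channel $a+1$ along $\sH$, and let now $d_+,d_-$ be the degrees for $F$ and $\V/F$. The congruence and the determinant relation still hold. As $\nabla_L:F\to\V/F$ is non-zero, $d_-\le d_++1$, whence $d_+\ge1-c-\theta$.

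The line $F$ has semi-positive curvature. Divide the norm of its generator by the appropriate power, $0$ or $\frac12-c$, of the modulus of the discriminant. We get a positive homogeneous function on $\C^2\setminus0$ whose logarithm is plurisuperharmonic, so its degree is at most $0$. Thus $d_+\le\max(0,1-2c)<2-c-\theta$, and $d_+=1-c-\theta$. We also get $\theta\ge\min(c,1-c)$, which excludes $(o_{a-1},o_a)=(1,0)$. Hence $p_a-p_{a-1}=1=o_a-o_{a-1}$. If $F$ tends to the channel $a-1$, exchange the two channels and replace $\theta$ by $1-\theta$.
\end{proof}

\subsection{From the models to arbitrary curves}
At a point of $\cS$, the moving points form clusters. Let $Z$ be the corresponding stratum and $n$ its codimension. As transverse coordinates we take the elementary symmetric functions of each cluster, measured from its marked point if it has one, and from its barycenter otherwise. They are weighted by their degrees and generate an ideal $\mathfrak m$.

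The \emph{model} $\cG$ of $\E$ along $Z$ is the subquotient $F^p/F^{p'}$ of
\[\bigoplus_{b_1,b_2,\dots}\V(b_1,b_2,\dots)|_Z\otimes M^{(1)}(b_1)\otimes M^{(2)}(b_2)\otimes\cdots .\]
Here the $j$-th cluster is replaced by one point of height $b_j$, and $M^{(j)}(b_j)$ is $M_{N_j}(a_j,b_j;\gamma_j)$ or $\overline M_{N_j}(b_j)$.

\begin{Lemma}\label{l:local}
Suppose that Proposition \ref{p:free} holds for the clusters that occur near $Z$. Then $\E$ is locally free near $Z$, and its filtration by the order of vanishing under shrinking of the clusters has associated graded $\cG$. In particular $E\mapsto\E$ is exact near $Z$, and $\E|_Z$ has a filtration with associated graded $\cG/\mathfrak m\cG$.
\end{Lemma}
\begin{proof}
We argue by induction on $n$, for all families at once. The case $n\le1$ is clear. Fix a sufficiently divisible integer $k$ and rescale every cluster by $\epsilon^k$. This defines a map $Z\times(\C^n\setminus0)\times\C_\epsilon\to\cS$ near $\epsilon=0$. Its quotient by $\C^*$ is a weighted blow-up $\varpi$ of $Z$, with exceptional divisor $D=\{\epsilon=0\}$.

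The source parametrizes moving points on another family of curves, in which each cluster lies at $\epsilon=0$ on a rational tail (stabilized by extra points of height $1$). Only strata of codimension less than $n$ occur there. By induction we get a vector bundle $\widetilde\E$ on the blow-up. By the gluing axiom, $R^i\varpi_*(\widetilde\E(-jD)|_D)$ is the part of degree $j/k$ of $H^i(\C^n\setminus0,\cG)$. For $i=0$ this is $\cG_{j/k}$.

Let $j_0/k$ be the lowest degree in $\cG$. We claim that the group with $i=1$ vanishes for $j\ge j_0$. For $n\ge3$ this holds because $\cG$ is free. For $n=2$ we need the degrees of the generators to differ by less than the sum of the two weights. Since $H$ takes its values in $(-c,1-c)$, they differ by less than
\begin{itemize}
\item $2$ for two simple collisions, where both weights are at least $1$;
\item $3$ for two points at a marked point, where the weights are $1,2$;
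\item $3$ for three moving points, where the weights are $2,3$.
\end{itemize}
This proves the claim. Serre vanishing and descending induction give $R^1\varpi_*\widetilde\E(-jD)=0$ for $j\ge j_0$. Hence a homogeneous basis of $\cG$ lifts to sections of $\E$. After division by suitable powers of $\epsilon$, they form a basis of $\widetilde\E$ along $D$. So they form a basis of $\E$ on a punctured neighborhood of $Z$, and by reflexivity on a full neighborhood. The other assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{p:free}}
Let $N\ge3$. Along $\sH\setminus0$ all clusters have fewer than $N$ points, so Lemma \ref{l:local} applies. There $\gr_\beta\E$ is an $\cO_\sH$-module of projective dimension at most one over $\cO_{\C^N}$, hence a vector bundle on $\sH\setminus0$. By Lemmas \ref{l:two} and \ref{l:local}, $\iota$ is an isomorphism in codimension one on $\sH$. It is therefore an isomorphism of sheaves on $\sH\setminus0$. So \eqref{e:iota} is well defined and injective, with cokernel of finite length.

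\subsubsection{The case $N\ge4$}
Since $\dim\sH\ge3$, free sheaves on $\sH\setminus0$ have no $H^1$. Hence multiplication by $e_N$ is onto on $H^1(\C^N\setminus0,\E)=H^2_{\mathfrak m}(M)$. This graded module is finitely generated, by Grothendieck's finiteness theorem and reflexivity. So it vanishes, for every $\gamma$, and $\iota$ is onto.

\subsubsection{The case $N=3$}
It is enough to show that $M$ is free for all $\gamma$, or that the cokernels vanish. Rank one is trivial. For $a=1$, the module $\overline M_3(b)$ is reflexive in two variables, hence free. This case being settled, Lemma \ref{l:local} applies on all of $\C^3\setminus0$ for every $a$.

Let $\ell(E)$ be the total length of the cokernels of $\iota$. Pull $M$ back to the coordinates $x_1,x_2,x_3$. It defines a vector bundle on $\mathbb P^2$, formally twisted by a rational multiple of $\cO(1)$. The numerator of its Hilbert series is $\sum_lq^{d(l)}-(1-q)(1-q^2)Q(q)$ with $Q(1)=\ell(E)$. Therefore
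\[2\int_{\mathbb P^2}\ch_2=\sum_ld(l)^2-4\ell(E).\]
In particular $\ell(E)\ge0$ is additive in $E$, and it suffices to prove $\ell(\V)=0$.

The field $L$ is a section of $T\mathbb P^2(1)$, and $\nabla_L$ lifts it to our bundle. Its zeros are the seven points with coordinates in $\{0,1\}$. Bott's formula, in the version of \cite{CL}, gives $2\int\ch_2=\sum\Tr(\nabla_L^2)/\det(dL)$, summed over these zeros. At a zero with $k$ coordinates equal to $1$, subtract the Euler field from $L$. The result dilates the cluster at $1$ and contracts the cluster at $0$. So the determinant is $(-1)^{3-k}$, and by Lemma \ref{l:local} the eigenvalues are the differences between the degrees of the generators of the two clusters.

Take $b=a+1$, $a>1$ and $\beta_+=0$. The zeros with $k=3,2,1$ contribute in turn
\[\big[(1-3c)^2+(2-3c)^2\big]-3\big[(1-2c)^2+\delta^2\big]+3\big[(1-c-\theta)^2+(2\delta+\theta-c)^2\big].\]
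On the other hand,
\[\sum_ld(l)^2=(1-2c-\theta)^2+(2-2c-\theta)^2+(3\delta+2\theta-2c)^2 .\]
For $a=r-2$ some paths are missing, but they have degree $0$, so both formulas remain valid. With $w=2c+\theta$, both expressions equal $3w^2-6w+5$ if $\delta=-\theta$, and $3w^2-12w+14$ if $\delta=1-\theta$. So $\ell(\V)=0$. For $b=a-1$, the numerical identity to be checked follows from the cases already treated by the symmetry $a\mapsto r-a$. \qed

\section{The $R$-matrix up to a diagonal factor}

We now compare the restrictions of $\ch(\E)$ to the various diagonals. Fix a character $\pi_i$ and put $f_N(z)=\pi_i(RX^{[N]})/\pi_i(R1)$.

\begin{Proposition}\label{p:cum}
There are series $c_N\in K[[z]]$, with $c_1(0)=\pi_i(X)$, such that
\[\sum_{N\ge0}f_N\frac{t^N}{N!}=\exp\sum_{N\ge1}(-z)^{N-1}c_N(z)\frac{t^N}{N!}.\]
\end{Proposition}
\begin{proof}
Take $g$ large. Let $\cS_N$ be the $N$-th fibered power of the universal curve over $\M_{g,1}$, with the marked section removed. It is stratified by the partitions $\Pi$ of $\{1,\dots,N\}$, with strata $\cS_\Pi\simeq\M_{g,1+|\Pi|}$. By the previous section, the $E^p$ extend to vector bundles $\E^p$ on $\cS_N$. On a stratum, a generator of degree $d$ of the cluster $B\in\Pi$ contributes the $d$-th power of the cotangent line at $B$, hence a factor $e^{d\psi_B}$.

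Consider $\sum u^p\ch(\E^p)$, with the insertion $R(\psi)^{-1}\mathbf 1_i$ at the marked point. Multiply it by $\exp(\lambda\sum\psi_j+\lambda'\sum_{j<k}D_{jk})$, where the $D_{jk}$ are the diagonals. On a cluster of size $n$ this factor is $q^{\lambda n-\lambda'n(n-1)/2}$, with $q=e^{\psi_B}$. For suitable $\lambda,\lambda'$, the restriction to $\cS_\Pi$ is thus $\Omega$ with the insertions $X^{[|B|]}(\psi_B)$. Finally divide by the class $\pi_i(\Delta^{g-1}e^{\sum b_k\kappa_k})$ of $\M_{g,1}$. By \eqref{e:smooth}, we get a class $\Xi_N$ with
\[\Xi_N|_{\cS_\Pi}=\prod_{B\in\Pi}f_{|B|}(\psi_B).\]

Let $k_N$ be the coefficient of $t^N/N!$ in $\log\sum f_Nt^N/N!$, and suppose $k_n=(-z)^{n-1}c_n$ for $n<N$. The normal bundle of $\overline{\cS}_\Pi$ has Euler class $\prod_B(-\psi_B)^{|B|-1}$. So the class
\[\Xi_N-\sum_{|\Pi|>1}[\overline{\cS}_\Pi]\prod_{B\in\Pi}c_{|B|}(\psi_B)\]
restricts to $k_N(\psi)$ on the small diagonal and to $0$ on every other stratum. In the stable range the Euler classes are not zero divisors. Adding the strata one at a time in the Gysin sequence, we see that the class vanishes on the complement of the small diagonal. It is therefore pushed forward from that diagonal, and $\psi^{N-1}$ divides $k_N(\psi)$.
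\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The first assertion follows from Proposition \ref{p:cum}. Let $R'$ be another solution, normalized so that $R'1=R1$, and let $D$ be the lowest coefficient of $R'-R$. Then $e^{-tX}D(e^{tX})$ is a polynomial in $t$. As the $\pi_i(X)$ are distinct, $D$ is diagonal in the basis of idempotents. As $D1=0$, it vanishes.

The symplectic condition reduces the ambiguity to the exponential of an odd diagonal series. By Mumford's formula, such a factor inserts the classes $\ch_{2k-1}$ of the bundle of abelian differentials at the vertices of the graph sum. These vanish in genus $0$.
\end{proof}

\section{A $q$-difference equation and its spectral curve}

The goal of this section is to show that $X^{[N]}$ and $\Psi$ satisfy the same equation, and to control the coefficients of $\Psi$. Here $c$ is any rational number in $(0,1)$.

\subsection{The equation}
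Put $x=Nz$ and $y=e^x$, and let $\sX$ be the shift $x\mapsto x+z$. For a letter $o$, define
\[\sX_o=u^{-o/2}y^{-o/4}\,\sX\,y^{-o/4},\qquad\sY_o=y^{1/2-o},\qquad T_o=T(\sX_o,\sY_o),\]
where
\[T(\sX,\sY)=\begin{pmatrix}1&0\\-\sY&1\end{pmatrix}\begin{pmatrix}\sX^{-1}&0\\0&\sX\end{pmatrix}\begin{pmatrix}1&\sY\\0&1\end{pmatrix}.\]
Let $\sP_c$ be the lower right entry of $T_{o_{r-2}}\cdots T_{o_1}$.

\begin{Lemma}\label{l:eq}
The sequence $X^{[N]}$ is annihilated by $\sP_c$ for large $N$. The symbol of $\sP_c$ is a monomial times a monic polynomial $P(X^2,y,u)$ in $X^2$, and $P(X^2,1,u)=X^{r-3}\chi(X)$.
\end{Lemma}
\begin{proof}
Set $\phi(a\to a+1)=-\phi(a+1\to a)=\frac14(\{ca\}+\{c(a+1)\}-1)$. For consecutive steps $\epsilon,\epsilon'$ with letters $o,o'$, one checks that
\[H+\tfrac c2=\phi(\epsilon')-\phi(\epsilon)+\tfrac{o+o'}4+\begin{cases}\frac12-o&\text{if $\epsilon'$ reverses $\epsilon$,}\\0&\text{otherwise.}\end{cases}\]
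Sum $u^{p(l)}q^{\cH(l)+cN(N-1)/4}[l_N]$ over the paths with first step $\epsilon$, and multiply by $k\,y^{\phi(\epsilon)+o/4}$. The constant $k$ depends on the origin of $\epsilon$: it equals $1$ at the height $1$ and is multiplied by $q^{\phi(\epsilon)}u^{p(\epsilon)-o/2}$ along each step. Call the result $f_a^+$ for $\epsilon=(a\to a+1)$ and $f_a^-$ for the reverse step. Then $f_1^+=X^{[N]}$, and removing the first step gives
\[\sX_{o_a}f_a^+=f_{a+1}^++\sY_{o_a}f_a^-,\qquad \sX_{o_a}f_a^-=f_{a-1}^-+\sY_{o_a}f_a^+,\qquad f_0^-=f_{r-1}^+=0 .\]
So $T_{o_a}$ maps $(f_{a-1}^-,f_a^+)$ to $(f_a^-,f_{a+1}^+)$, which proves the first claim.

Up to a monomial, the symbol is the determinant of this system, that is, the characteristic polynomial of a matrix indexed by the $2(r-2)$ steps. At $y=1$ this matrix is the composite of two maps, from steps to heights and back. The composite in the other order is conjugate to multiplication by $X$ in $V$.
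\end{proof}

There is a useful \emph{symmetry}. Replace $(x,z,u)$ by $(-x,-z,u^{-1})$ and conjugate by $e^{(x^2+2x\log u)/4z}$. This exchanges the indices $0$ and $1$ in $\sX_o,\sY_o,G_o,\cL_o$, and corresponds to $c\mapsto1-c$.

\subsection{One step of the Euclidean algorithm}
\begin{Lemma}\label{l:flip}
For $c\neq\frac12$ we have $\sP_c\Psi=0$.
\end{Lemma}
\begin{proof}
By the symmetry we may suppose $c<\frac12$. Put $c'=c/(1-c)$. The letters $1$ of the word $o_1\cdots o_{r-2}$ are at the positions $\lfloor j/c\rfloor$. So the word of $c'$ is obtained by deleting one $0$ from each run of zeros.

Write $\sY=\sY_0$. Then $T_1=T(\lambda\sY^{-1}\sX,\sY^{-1})$ for the constant $\lambda=u^{-1/2}q^{-1/4}$. Set
\[\sY'=\sX^{-1}\sY,\quad\sX'=\sX(1-\sY'^2),\quad \mathsf U=\begin{pmatrix}1&\sY'\\0&\sX'\end{pmatrix},\quad\mathsf L=\begin{pmatrix}\sX'^{-1}&0\\-\sY'\sX'^{-1}&1\end{pmatrix}.\]
Using $\sY'+\sY^{-1}\sX'=\sY'^{-1}$, multiplication in the skew field of fractions gives
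\[\mathsf U\mathsf L=T_0,\qquad\mathsf L\mathsf U=T(\sX',\sY'),\qquad\mathsf LT_1\mathsf U=T(\lambda\sY'^{-1}\sX',\sY'^{-1}).\]
Consequently
\begin{equation}\label{e:flip}
\sP_c(\sX,\sY)=\sX'\,\sP_{c'}(\sX',\sY').
\end{equation}
The kernel $k(x,x')=G_0(x,x')\cL_0(x')$ satisfies
\[e^{(x-z)/2}k(x-z,x')=e^{x'/2}k(x,x'),\qquad(1-e^{x'})\,k(x+z,x')=k(x,x'-z).\]
Formal Gaussian integrals are invariant under the shift $x'\mapsto x'+z$. So the integral operator $\mathcal K$ with kernel $k$ satisfies $\sY'\mathcal K=\mathcal K\sY$ and $\sX'\mathcal K=\mathcal K\sX$. By \eqref{e:flip}, it maps solutions of $\sP_{c'}$ to solutions of $\sP_c$. The induction starts at $c'=\frac12$, where $\sP_c=\sX(1-\sY'^2)$ and $\sY'$ fixes $G_0(x,0)$.
\end{proof}

\subsection{The spectral curve}
Let $\Sigma\subset(\C^*)^3$ be the surface $P=0$, in the coordinates $(X^2,y,u)$. Let $\Sigma_u$ be its scheme-theoretic fibers.

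\begin{Lemma}\label{l:curve}
For $c\ne\frac12$ and every $u\in\C^*$, the curve $\Sigma_u$ is smooth and irreducible, and $y$ is not constant on it.
\end{Lemma}
\begin{proof}
Consider the triples $(\sA,\sB,\C v)$ with $\sA,\sB\in\mathrm{SL}_2(\C)$ and $\sA\sB v=u\,\sB\sA v$, where $v$ is not a common eigenvector. Let $\mathcal X$ be their space of conjugacy classes. Where $(v,\sB v)$ is a basis, write $\sA v=\mu v+\lambda\sB v$ and $b=\Tr\sB$. These numbers identify this chart with the smooth surface
\[u(\mu^2+b\mu\lambda+\lambda^2)=1 .\]
The divisor $\det(v,\sA v)=0$ lies in this chart. It consists of two disjoint reduced lines, exchanged by $\sA\mapsto-\sA$.

The symbols of $T_0,T_1$, with $v=(1,0)$, form such a triple, for which $y^{1/2}=u^{1/2}\lambda$ and $X=u(\mu+b\lambda)$. So the torus with coordinates $(X,y^{1/2})$ is open in $\mathcal X$. The sign changes of $\sA,\sB$ act on it as the sign changes of $X,y^{1/2}$.

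The moves $(\sA,\sB)\mapsto(\sA,\sA\sB)$ and $(\sA,\sB)\mapsto(\sB\sA,\sB)$ are automorphisms of $\mathcal X$ which normalize the sign changes. Let $w_c$ be the word of $c$, written in $\sA,\sB$. The description in Lemma \ref{l:flip} shows that $w_c\sB\sA$ is obtained from $w_{c'}\sB\sA$ by one of these substitutions. So a composite of moves turns $w_c\sB\sA$ into the first matrix of the pair. Since $\sB\sA v$ is proportional to $(0,1)$, the polynomial $P$ is a unit times $\det(v,w_c\sB\sA v)$. Its zero scheme in the torus is thus open in the two lines, and $\Sigma_u$ is the quotient by the free action of the signs. The last claim holds because $P$ is monic.
\end{proof}

\subsection{The coefficients of the integral}
We call \emph{jets} of $\Psi$ the functions $W''$, $\varphi_0'$, $\varphi_k$ $(k\ge1)$ and all their derivatives in $x$.

\begin{Proposition}\label{p:Psi}
Let $c\ne\frac12$.
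\begin{enumerate}
\item For $u>0$ and $x\in\R$, the critical point in \eqref{e:Psi} exists, is unique and is non-degenerate. Moreover $0\le W''\le\frac12$, and $e^{W'}$ is the largest real root $X$ of $P(X^2,y,u)$.
\item Each jet is bounded on $\{u>0,\ x\in\R\}$.
\item Each jet is a rational function on $\Sigma$, regular at the generic point of every $\Sigma_u$. For generic $u$, it is regular wherever $\partial_XP\ne0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We use induction on $m$, and by the symmetry we suppose $\nu_1=0$. For $m=1$ we have $W=x^2/4$ and $\varphi_0=-x/4$, and all is clear. For $m>1$, let tildes denote the data of $c'$.

1. The phase is $(x-x')^2/4+\Li_2(e^{x'})+\widetilde W(x')$. Its critical equation and Hessian are
\[x=x'-2\log(1-e^{x'})+2\widetilde W'(x'),\qquad h=\tfrac12+\rho+\widetilde W'',\quad\rho=\frac{e^{x'}}{1-e^{x'}} .\]
As $dx/dx'=2h\ge1$, the equation defines a diffeomorphism $(-\infty,0)\to\R$. We get $W'=(x-x')/2$ and $W''=\frac12-\frac1{4h}\in[0,\frac12]$. If $X>e^{W'}$, then $y'=y/X^2<e^{x'}$ and
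\[X(1-y')>e^{\widetilde W'(x')}\ge e^{\widetilde W'(\log y')}.\]
So $X$ is not a root, by \eqref{e:flip} and the induction hypothesis.

2. By the stationary phase formula, for $k\ge1$ the function $\varphi_k$ is a universal polynomial in $\rho$, $h^{-1}$ and the old jets. Eliminate $\rho$ to get a Laurent polynomial in $h$. We claim that it contains no positive power of $h$.

Indeed, $\log\cL_0=\frac{\partial}{1-e^{-z\partial}}\Li_2(e^{x'})$, and $\Li_2(e^{x'})+x'\log(-x')$ is holomorphic at $0$. So, with $x'=nz$, the series $\cL_0$ is Stirling's expansion of $(-z)^{-n}/\Gamma(n+1)$, times a constant, times the exponential of a series with coefficients holomorphic at $x'=0$. By Lemma \ref{l:poisson}, $\varphi_k$ stays finite when $x'\to0$ with the old jets held fixed. Since $h\to\infty$ in this limit, the claim follows.

Next, $\partial_x=(2h)^{-1}\partial_{x'}$ and $\partial_{x'}h=\rho+\rho^2+\widetilde W'''$. So $\partial_x$ preserves the ring of polynomials in $h^{-1}$ and the old jets. This ring also contains the derivative of $\varphi_0=\widetilde\varphi_0-\frac{x-x'}4-\frac12\log((1-e^{x'})h)$. Hence it contains all the new jets, and we conclude because $h\ge\frac12$.

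3. By \eqref{e:flip} and Lemma \ref{l:curve}, the map $(X^2,y)\mapsto(X^2(1-y')^2,y')$ is birational from $\Sigma_u$ to $\widetilde\Sigma_u$ for every $u$. As $y$ and $y'$ are not constant, $\rho$ and $h^{-1}$ are finite at the generic point. This proves the first claim.

For the second, $W''$ is regular where $\partial_XP\neq0$. The coefficient of $z^{k+1}$ in $\sP_c\Psi=0$ expresses $\partial_XP\cdot\varphi_k'$ in terms of $W''$, the previous $\varphi_j'$ and their derivatives. So $\varphi_k'$ is regular there, and hence so is the rational function $\varphi_k$ for $k\geq1$.
\end{proof}

\section{Computation of the diagonal factor}

From now on $r$ is odd and $1<s<r-1$. Then $\chi$ is even and its constant term is a unit of $\cO$, so $X$ is invertible in $V$.

Let $\Psi_N$ be the right-hand side of Theorem \ref{t:B} without the constants $C_k$. It is well defined by Proposition \ref{p:Psi}. Both $\Psi_N$ and $RX^{[N]}$ lie in $X^NV_K[N][[z]]$, the latter by Theorem \ref{t:A}. Both are annihilated by $\sP_c$. Modulo $z$ this operator is a monomial times $\chi(\sX)$, and $\chi$ has simple roots. So a solution in this space is determined by its value at $N=0$, and
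\begin{equation}\label{e:a}
RX^{[N]}=\exp\Big(\sum_{k\ge1}a_kz^k\Big)\Psi_N,\qquad a_k\in V\otimes\C(u).
\end{equation}
The $a_k$ are even in $X$, because $\Omega$ is invariant under $[a]\mapsto(-1)^{a-1}[a]$. We must prove that $a_k=-C_k$.

\subsection{Deforming the Frobenius algebra}
Put $I=\sum_NX^{[N]}(-t/z)^N/N!$. By Proposition \ref{p:cum},
\[\log\pi_i(RI)=-\frac{U_i(t)}z+\sum_{k\ge0}z^k\beta_{k,i}(t),\qquad U_i(t)=\pi_i(X)t+O(t^2),\]
for some series $U_i(t),\beta_{k,i}(t)\in K[[t]]$.

\begin{Lemma}\label{l:shift}
There is a Frobenius algebra $B=\cO[[t]][\xi]/(\chi_t)$ deforming $V$, with characters $\pi_i^t$, such that $\pi_i^t(\xi)=U_i'(t)$. For $k\ge1$ there is $\beta_k\in B[\chi_t'(\xi)^{-1}]$ with $\pi_i^t(\beta_k)=\beta_{k,i}$ for all $i$.
\end{Lemma}
\begin{proof}
Let $\tau(t)=\sum\tau_nt^n\in V_K[[t]]$ be the point with canonical coordinates $U_i(t)$. Let $S_\tau\in\End(V)[z^{-1}][[\tau]]$ solve $z\partial_wS=-S\circ(w\,\star)$ with $S_0=\id$. By \eqref{e:Dub}, $L_i^\tau=L_i^0\circ S_\tau$. So $J=S_{\tau(t)}^{-1}I$ satisfies
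\begin{equation}\label{e:J}
\pi_i(RI)=e^{-U_i(t)/z}\Big(\frac{\pi_i(\Delta)}{\pi_i^\tau(\Delta^\tau)}\Big)^{1/2}\pi_i^\tau(R^\tau J),\qquad\tau=\tau(t).
\end{equation}
Hence $J$ contains no negative power of $z$. Its coefficient of $t^n$ is $\tau_n/z$ plus an expression, defined over $\cO$, in $\tau_1,\dots,\tau_{n-1}$. By induction $\tau(t)\in V[[t]]$, and so $J\in1+tV[[t,z]]$.

Let $B$ be $V[[t]]$ with the product at $\tau(t)$. The element $\xi=\tau'(t)$ lifts $X$, so it generates $B$, and $\Delta^{\tau(t)}$ is a unit times $\chi_t'(\xi)$. The last assertion follows from \eqref{e:J} and Lemma \ref{l:apriori}.
\end{proof}

\subsection{Behavior at the branch points}
\begin{Lemma}\label{l:branch}
Let $u_0\in\C^*$ and let $\xi_0$ be a root of $\chi$ at $u_0$. For all the branches $\pi_i(X)$ which tend to $\xi_0$ as $u\to u_0$, the functions $\pi_i(a_k)$ are given by one and the same series in $\C[[u-u_0]]$.
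\end{Lemma}
\begin{proof}
We compute $\sum_N\pi_i(\Psi_N)(-t/z)^N/N!$ by Lemma \ref{l:poisson}. Let $x_*\in tK[[t]]$ solve $x_*=-te^{W'(x_*)}$ on the $i$-th branch, and apply the lemma to $S=\log\Psi-xW'(x_*)/z$. Comparing polar parts in \eqref{e:a} gives
\[-U_i=x_*+W(x_*)-W(0)-x_*W'(x_*),\qquad\text{whence}\quad U_i'=e^{W'(x_*)},\quad x_*=-tU_i'.\]
Comparing the coefficients of $z^k$ gives
\begin{equation}\label{e:compare}
\beta_{k,i}=\pi_i(a_k)+\Phi_k(x_*),
\end{equation}
where $\Phi_k$ is a universal polynomial in $x$, $(1-xW'')^{-1}$ and the jets of $\Psi$.

The first comparison shows that $P(\xi^2,e^{-t\xi},u)=0$ in $B$. So $B$ is a quotient of
\[\cO[X^{\pm1}][[t]]/\big(P(X^2,e^{-tX},u)\big).\]
Both rings are free of rank $r-1$ over $\cO[[t]]$, by Lemma \ref{l:eq}, so they are equal. As $\xi_0\ne0$, the completion of $B$ at $(u_0,\xi_0,t=0)$ is the completed local ring of $\Sigma$ at $(\xi_0^2,1,u_0)$. By Lemma \ref{l:curve} it is $\C[[u-u_0,\sigma]]$, where $\sigma$ is a local coordinate on $\Sigma_{u_0}$.

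The function $t=-x/X$ is not constant on $\Sigma_{u_0}$. So neither $\chi_t'(\xi)$ nor $1-xW''=d\log t/d\log x$ vanishes identically there. By Lemma \ref{l:shift} and Proposition \ref{p:Psi}, the fraction $\beta_k-\Phi_k$ has no pole along $u=u_0$, that is, it lies in $\C((\sigma))[[u-u_0]]$. By \eqref{e:compare} it is algebraic over $\C(u)$, hence annihilated by $\partial_\sigma$. It therefore belongs to $\C[[u-u_0]]$, and it is the required series.
\end{proof}

\begin{Lemma}\label{l:conn}
The only idempotents of $V$ which are even in $X$ are $0$ and $1$.
\end{Lemma}
\begin{proof}
Let $v_a$ be the orthonormal basis proportional to $[a]$. In this basis $X$ acts by $J_0+u^{1/2}J_1$, where $J_o$ is the adjacency matrix of the edges with letter $o$. For $u>0$, an idempotent $e$ acts by an orthogonal projector. Its entries are bounded Laurent polynomials in $u^{1/2}$, hence constants. So $e$ commutes with $J_0$ and $J_1$.

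Exchanging the letters if needed, suppose $c<\frac12$. The blocks of $J_0$ are the $s\ge2$ intervals on which $\lfloor ca\rfloor$ is constant. The two extreme ones have $n=\lfloor1/c\rfloor\ge2$ elements, and the others have $n$ or $n+1$. Linear graphs with $n$ and $n+1$ vertices have disjoint spectra, so $ev_1$ is supported on the blocks of size $n$.

Moreover $J_1J_0^jv_1=0$ for $j\le n-2$, and the same holds for $ev_1$. So in each block, $ev_1$ vanishes on the $n-1$ elements nearest to any end which touches a letter $1$. Only $v_1$ and $v_{r-1}$ remain, and $v_{r-1}$ is odd in $X$.
\end{proof}

\subsection{Proof of Theorem \ref{t:B} and of its corollary}
By Lemma \ref{l:branch}, the algebraic function $\pi_+(a_k)$ has neither poles nor ramification over $\C^*$. It is thus a Laurent polynomial in a root of $u$. By \eqref{e:a} with $N=0$ and the first part of Proposition \ref{p:Psi}, for $u>0$ it is the coefficient of $z^k$ in $\log\pi_+(R1)$, minus $\varphi_k(0)$. Both terms are bounded, by Lemma \ref{l:apriori} and Proposition \ref{p:Psi}. So $\pi_+(a_k)$ is constant. Since $R=\id$ at $u=1$, the constant is $-C_k$.

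Consider the irreducible components of $\operatorname{Spec}V$ on which $a_k=-C_k$. By Lemma \ref{l:branch} they meet no other component. Their union is therefore open and closed. It is non-empty and invariant under $X\mapsto-X$, so it is everything by Lemma \ref{l:conn}. This proves Theorem \ref{t:B}.

For the corollary, view $\chi$ as a polynomial in $X^2$. Its values at $u=1$ and $u=-1$ agree modulo $2$. The first has the roots $2+2\cos(2\pi j/r)$, hence an odd discriminant. As $X$ is invertible, $V|_{u=-1}$ is semi-simple, and $R$ is regular there by Lemma \ref{l:apriori}. By Proposition \ref{p:herm} it is the $R$-matrix of the $\SU_2$ Toledo invariants. For odd $r$, the $\SU_2$-theory is the tensor product of the $\SO_3$-theory with a definite theory with two colors \cite{BHMV}. The class $\sch$ is multiplicative \cite{DM}, and the second factor has trivial $R$-matrix. So the restriction to the odd heights is the $R$-matrix of the $\SO_3$-theory. \qed

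\begin{Remark}
For $c=\frac27$, a numerical evaluation of $R_1$ at $u=-1$ agrees with the matrix of \cite{DM} off the diagonal in the basis of idempotents. Our diagonal corresponds to $\int_{\Mb_{1,1}}\sch_1=\frac1{84}=-\chi(\Mb^7_{1,1})$ for the color $2$. The table of \cite{DM} has $-\frac1{42}$, the Euler characteristic of the $(2,3,7)$ sphere, which differs by a sign and by the order of the elliptic involution.
\end{Remark}

\begin{Remark}
For even $r$ the parameter $u$ cannot be dispensed with. At $c=\frac38$ and $u=-1$, formula \eqref{e:fusion} gives $\chi=X^3(X^4-2X^2+2)$. This signature algebra is not semi-simple, so the semi-simplicity statement for $\SU_2$ in \cite{DM} needs a restriction. Theorem \ref{t:A} still gives the genus $0$ invariants, since they are Laurent polynomials in $u$. Our determination of the diagonal factor fails for even $r$ at two places: $X$ is not invertible, and $v_{r-1}$ produces a non-trivial even idempotent.
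\end{Remark}

\appendix
\section{Gaussian integrals and Poisson sums}

Let $S=\sum_{k\ge0}z^{k-1}S_k(x)$ be a formal series at a point $x_*$ with $S_0'(x_*)=0$. Put $x=nz$ and $\mu=x_*/z$. Using Stirling's series, expand at $x_*$ the formal Gaussian integral
\[\int e^{S}\,\frac{e^{-\mu}\mu^n}{\Gamma(n+1)}\,dn=e^{S_0/z+S_1}\,(1-x_*S_0'')^{-1/2}\exp\sum_{k\ge1}z^k\Phi_k .\]

\begin{Lemma}\label{l:poisson}
Each $\Phi_k$ is a universal polynomial in $x_*$, in $(1-x_*S_0'')^{-1}$, and in the values at $x_*$ of $S_0''$, $S_1'$, $S_j$ $(j\ge2)$ and their derivatives. If $x_*\in tK[[t]]$ and $S_k\in K[[t,x]]$, the integral equals $e^{-\mu}\sum_{n\ge0}e^{S(nz)}\mu^n/n!$.
\end{Lemma}
\begin{proof}
The Hessian of the phase is $S_0''-1/x_*$. So the stationary phase formula gives the first claim, except that negative powers of $x_*$ might occur.

The formal integral $Z(\mu)$ of $\mu^n/\Gamma(n+1)$ satisfies $Z'=Z$, by invariance under $n\mapsto n+1$. Hence $Z=e^\mu$. Applying $\mu\partial_\mu$ repeatedly, we see that the formal moments of $n$ are those of the Poisson law of mean $\mu$. Thus the $j$-th moment of $x-x_*$ is a homogeneous polynomial of degree $j$ in $x_*$ and $z$, divisible by $z^{\lceil j/2\rceil}$.

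Now expand $e^S$ in powers of $x-x_*$, treating $S_0''$ as a formal variable. Apart from the factor $e^{S_0/z+S_1}$, the coefficient of $z^k(S_0'')^i$ in the integral is a finite combination of these moments. So it is a polynomial in $x_*$, which excludes negative powers. In the setting of the second claim, the same expansion converges $(t,z)$-adically and also computes the Poisson sum.
\end{proof}

\end{document}
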